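\documentclass[leqno,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\oh}{\mathcal{O}}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\begin{center}
{\huge\bfseries An elementary determination of the extended Hermitian modular group\par}
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}
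\bigskip

\noindent\textbf{Abstract.}
Let $\K$ be an imaginary-quadratic number field. Krieg, Raum and Wernz showed that the normalizer of the Hermitian modular group $\Gamma_n(\oh_\K)$ in $\SU(n,n;\C)$ is its maximal discrete extension, and they described it by means of the $n$-torsion of the class group. We give a short, self-contained proof of their theorem. It rests on an iteration of transvections and a congruence between two Pfaffians. Fundamental domains, normal forms and elementary divisors are not needed.

\section{Introduction}

H.~Braun's Hermitian modular group $\Gamma_n(\oh_\K)$ consists of the matrices in $\SU(n,n;\C)$ whose entries lie in the ring of integers $\oh_\K$ of an imaginary-quadratic number field $\K$ (cf.~\cite{Br}). Krieg, Raum and Wernz~\cite{KRW} found the largest discrete subgroup of $\SU(n,n;\C)$ containing it and named it the \emph{extended Hermitian modular group}. The purpose of this paper is to simplify their proof.

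The same question has been studied for other modular groups. Ramanathan~\cite{Ra} dealt with the symplectic group, where $\Sp(n;\Z)$ has no proper discrete extension. The group $\SL_2(\oh_\K)$ is treated in \cite{EGM}, Section~7.4, and orthogonal groups of signature $(2,n+2)$ are treated by Krieg and Schaps~\cite{KS}. Both \cite{KRW} and \cite{KS} follow Ramanathan's method, which begins by deducing from reduction theory that a discrete extension has finite index.

We keep the notation of \cite{KRW}. Thus $d_\K$ is the discriminant of $\K$, the $n$-torsion subgroup of the class group $\Ccal\ell_\K$ is $\Ccal\ell_\K[n]$, and $\Ccal_n$ is cyclic of order $n$. For any complex matrix or vector $X$ we write $\Ical(X)$ for the $\oh_\K$-submodule of $\C$ spanned by its entries. The result to be proved is Theorem~1 of \cite{KRW}.

\begin{theorem}\label{main}
For $n\geq 1$ and an imaginary-quadratic number field $\K$ put
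\[
 \Delta_{n,\K}^*:=\left\{\tfrac1u L\in\SU(n,n;\C);\; L\in\oh_\K^{2n\times 2n},\ 0\neq u\in\C,\ u^n\in\oh_\K,\ u^n\oh_\K=\Ical(L)^n\right\}.
\]
\begin{enumerate}
\item[a)] $\Delta_{n,\K}^*$ is a group, and it contains $\Gamma_n(\oh_\K)$.
\item[b)] The assignment $\tfrac1u L\mapsto[\Ical(L)]$ defines a homomorphism of $\Delta_{n,\K}^*$ onto $\Ccal\ell_\K[n]$. For $d_\K\neq-3,-4$ the kernel consists of the matrices $\varepsilon M$ with $\varepsilon\in\C$, $\varepsilon^{2n}=1$ and $M\in\Gamma_n(\oh_\K)$.
\item[c)] $\Delta_{n,\K}^*$ is discrete and contains every discrete subgroup of $\SU(n,n;\C)$ which contains $\Gamma_n(\oh_\K)$. It is the normalizer of $\Gamma_n(\oh_\K)$ in $\SU(n,n;\C)$, and
\[
 \Delta_{n,\K}^*/\Gamma_n(\oh_\K)\cong\Ccal_n\times\Ccal\ell_\K[n].
\]
\end{enumerate}
\end{theorem}

In \cite{KRW} the last isomorphism is stated for $d_\K\neq-3,-4$, and the two remaining fields are covered by a separate corollary. Our argument gives it for all $\K$ at once.

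The proof in \cite{KRW} quotes three results: the existence of a fundamental domain of finite volume, Braun's theorem on Hermitian pairs, which gives a triangular normal form, and the existence of matrices over $\oh_\K$ with prescribed elementary divisors. Maximality is then obtained from the valuations of the entries of powers of the normal form. We dispense with all of these steps and work instead with the single condition
\[
 \Ical(M)\,\overline{\Ical(M)}=\oh_\K .
\]
In Section~\ref{sec:prelim} a Pfaffian shows that this condition characterizes $\Delta_{n,\K}^*$. In Section~\ref{sec:discrete} we show that a discrete extension contains no new transvections, which forces its elements to satisfy the condition. Only textbook facts on ideals, Pfaffians and abelian groups are assumed.

Several ideas are borrowed. Conjugating unipotent matrices in order to control products of entries, and taking block diagonal representatives, are taken from \cite{KRW}, which builds on \cite{Ra} and \cite{EGM}. Lemma~\ref{shimizu} is Shimizu's lemma~\cite{Sh} with its usual proof, written for transvections. Lemma~\ref{pfaffian} is a global variant of an argument of Kirschmer (\cite{Ki}, proof of Theorem~3.7), who uses that certain local Hermitian lattices become symplectic modulo the different.

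\section{Preliminaries}\label{sec:prelim}

We regard $\K$ as a subfield of $\C$ and write $\oh_\K=\Z+\Z\omega$. Let
\begin{gather*}
 \SU(n,n;\C)=\{M\in\SL_{2n}(\C);\;\overline{M}^{tr}JM=J\},\qquad
 J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix},\\
 \Gamma_n(\oh_\K)=\SU(n,n;\C)\cap\oh_\K^{2n\times 2n}.
\end{gather*}
The product of two $\oh_\K$-submodules of $\C$ is the module spanned by the products of their elements, and $\Mcal^0:=\oh_\K$. Since $M^{-1}=J^{-1}\overline{M}^{tr}J$, all $M,M'\in\SU(n,n;\C)$ satisfy
\begin{equation}\label{eq:entries}
 \Ical(M^{-1})=\overline{\Ical(M)},\qquad \Ical(MM')\subseteq\Ical(M)\,\Ical(M').
\end{equation}

\subsection{Complex multiples of ideals}

The lattices
\[
 \Lambda_\K:=\{\xi\Acal;\;\xi\in\C^*,\ \Acal\neq\{0\}\text{ a fractional ideal of }\K\}
\]
form an abelian group under multiplication, with identity $\oh_\K$. It is known as the oriented Arakelov class group (cf.~\cite{Sc}, Section~5). We need three simple properties.

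First, every discrete $\oh_\K$-submodule $\Mcal\neq\{0\}$ of $\C$ belongs to $\Lambda_\K$. Indeed, for $0\neq\xi\in\Mcal$ the lattice $\xi\oh_\K$ has finite index in $\Mcal$, so $\xi^{-1}\Mcal$ is a fractional ideal.

Secondly, $\Acal\overline{\Acal}$ is generated by the norm of $\Acal$. Hence each $\Mcal\in\Lambda_\K$ satisfies
\begin{equation}\label{eq:norm}
 \Mcal\overline{\Mcal}=t\,\oh_\K\quad\text{for some real }t>0.
\end{equation}
If $\Mcal$ lies in the $n$-torsion subgroup $\Lambda_\K[n]$, then $t^n=1$ and therefore $\overline{\Mcal}=\Mcal^{-1}$.

Thirdly, $\xi\Acal\mapsto[\Acal]$ is a homomorphism of $\Lambda_\K$ onto $\Ccal\ell_\K$. It is well-defined, as $\xi\Acal=\xi'\Acal'$ implies $\xi/\xi'\in\K$. Its kernel $\{\xi\oh_\K;\;\xi\in\C^*\}\cong\C^*/\oh_\K^*\cong\C^*$ is divisible, hence a direct factor. Thus $\Lambda_\K\cong\C^*\times\Ccal\ell_\K$ and
\begin{equation}\label{eq:split}
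 \Lambda_\K[n]\cong\Ccal_n\times\Ccal\ell_\K[n],
\end{equation}
where the second projection is $\xi\Acal\mapsto[\Acal]$.

\subsection{A congruence of Pfaffians}

The Pfaffian of a skew-symmetric $2n\times2n$ matrix is a homogeneous polynomial of degree $n$ in the entries, with coefficients in $\Z$. It satisfies $\Pf(M^{tr}JM)=\det M\cdot\Pf J$ and $\Pf J=\pm1$.

\begin{lemma}\label{pfaffian}
For $M\in\SU(n,n;\C)$ and $\Mcal=\Ical(M)$ the following are equivalent:
\[
 \text{\upshape(i)}\ \ M\in\Delta_{n,\K}^*,\qquad
 \text{\upshape(ii)}\ \ \Mcal\in\Lambda_\K[n],\qquad
 \text{\upshape(iii)}\ \ \Mcal\overline{\Mcal}=\oh_\K.
\]
\end{lemma}

\begin{proof}
Each condition provides a $u\in\C^*$ such that $L=uM$ has entries in $\oh_\K$; in case (iii) take any $0\neq u\in\overline{\Mcal}$. Then $\Mcal=\frac1u\Ical(L)\in\Lambda_\K$, and both (i) and (ii) say that $\Mcal^n=\oh_\K$. We saw after \eqref{eq:norm} that (ii) implies (iii).

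Assume (iii). Put $\delta=\omega-\overline\omega$, and write the discrete group $\Mcal^n\cap\R$ as $r\Z$ with $r\geq0$. Let $y\in\Mcal$. The entries of $\overline yM$ lie in $\oh_\K$, so $\overline yM=y\overline M+\delta X$ with $X\in\Z^{2n\times2n}$. Transposing and multiplying by $JM$ gives
\[
 \overline y\,M^{tr}JM=yJ+\delta X^{tr}JM .
\]
The left-hand side is skew-symmetric, and both $yJ$ and $X^{tr}JM$ have entries in $\Mcal$. Taking Pfaffians and using $\det M=1$, we obtain
\[
 \overline y^{\,n}\in y^n+\delta\Mcal^n .
\]
Hence $s=(y^n-\overline y^{\,n})/\delta$ and $y^n-s\omega$ belong to $\Mcal^n$. Both numbers are real, so they lie in $r\Z$, and $y^n\in r\oh_\K$ follows. By prime ideal factorization the powers $y^n$, $y\in\Mcal$, span $\Mcal^n$ over $\oh_\K$. Thus $\Mcal^n=r\oh_\K$. Now (iii) yields $r^2\oh_\K=\oh_\K$, i.e.\ $r=1$.
\end{proof}

\section{Transvections in discrete subgroups}\label{sec:discrete}

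Consider the skew-Hermitian form $\langle v,w\rangle=\overline v^{tr}Jw$ on $\C^{2n}$. A vector $v$ is \emph{isotropic} if $\langle v,v\rangle=0$; note that all real vectors are isotropic. An isotropic $v$ defines the \emph{transvection}
\[
 T_v:=I+v\overline v^{tr}J\in\SU(n,n;\C),\qquad T_vx=x+\langle v,x\rangle v .
\]
We have $MT_vM^{-1}=T_{Mv}$ for $M\in\SU(n,n;\C)$, and
\begin{equation}\label{eq:integral}
 T_v\in\Gamma_n(\oh_\K)\iff\Ical(v)\,\overline{\Ical(v)}\subseteq\oh_\K .
\end{equation}
Discreteness of an extension will be used only through

\begin{lemma}\label{shimizu}
If the transvections $T_v$ and $T_w$ lie in a discrete subgroup $\Delta$ of $\SU(n,n;\C)$, then $\langle v,w\rangle=0$ or $|\langle v,w\rangle|\geq1$.
\end{lemma}

\begin{proof}
Define isotropic vectors $w_k$ by
\[
 w_0=w,\qquad w_{k+1}=T_{w_k}v=v+c_kw_k,\qquad c_k=\langle w_k,v\rangle .
\]
Then $T_{w_{k+1}}=T_{w_k}T_vT_{w_k}^{-1}\in\Delta$ and $c_{k+1}=|c_k|^2$. Suppose that $0<|c_0|<1$. Then $0\neq c_k\to0$, and the $w_k$ are bounded because $\|w_{k+1}\|\leq\|v\|+|c_0|\,\|w_k\|$. Hence $w_k\to v$ and $T_{w_k}\to T_v$. But $T_v$ fixes $v$, whereas no $T_{w_k}$ does. This is impossible in a discrete group.
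\end{proof}

Next we test a transvection of a discrete extension against those of the modular group.

\begin{lemma}\label{transvection}
If $\Delta$ is a discrete group with $\Gamma_n(\oh_\K)\subseteq\Delta\subseteq\SU(n,n;\C)$, then every transvection $T_w\in\Delta$ lies in $\Gamma_n(\oh_\K)$.
\end{lemma}

\begin{proof}
Let $w\neq0$. If $U$ is a subgroup of $\oh_\K^{2n}$ consisting of isotropic vectors, then $\langle U,w\rangle$ is a discrete subgroup of $\C$, by \eqref{eq:integral} and Lemma~\ref{shimizu}. We apply this twice.

Taking $U=\Z^{2n}$ shows that the additive group $E=\langle\Z^{2n},w\rangle$ generated by the entries of $w$ is discrete. We claim that there are $a,b\in\Z^{2n}$ such that
\[
 \alpha=\langle a,w\rangle\ \text{ and }\ \beta=\langle b,w\rangle\ \text{ generate }E,\qquad\langle a,b\rangle=0 .
\]
If $E$ is cyclic, we can take $b=0$. Otherwise choose $a,b$ so that $\alpha,\beta$ is a basis of the lattice $E$, and write $w=\alpha g+\beta h$ with $g,h\in\Z^{2n}$. As $\alpha,\beta$ are linearly independent over $\R$, the equations
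\[
 \alpha=\alpha\langle a,g\rangle+\beta\langle a,h\rangle,\qquad
 0=\langle w,w\rangle=(\overline\alpha\beta-\alpha\overline\beta)\langle g,h\rangle
\]
give $\langle a,g\rangle=1$ and $\langle g,w\rangle=\beta\langle g,h\rangle=0$. Replacing $b$ by $b-\langle a,b\rangle g$ proves the claim.

All vectors in $\C a+\C b$ are now isotropic. Taking $U=\oh_\K a+\oh_\K b$ shows that $\Mcal:=\Ical(w)=\oh_\K\alpha+\oh_\K\beta$ is discrete. Thus $\Mcal\in\Lambda_\K$, and $\Mcal\overline{\Mcal}=t\oh_\K$ with $t>0$ by \eqref{eq:norm}. In view of \eqref{eq:integral} it remains to prove $t\in\Z$.

Write $t=\overline\lambda\alpha+\overline\mu\beta$ with $\lambda,\mu\in\Mcal$ and put
\[
 v=(\lambda a+\mu b)/\sqrt t,\qquad w'=w/\sqrt t .
\]
These isotropic vectors satisfy $\langle v,w'\rangle=1$. Their entries lie in $\Mcal/\sqrt t$, so $T_v,T_{w'}\in\Gamma_n(\oh_\K)$ by \eqref{eq:integral}. For $s=t-\lfloor t\rfloor$ we therefore have
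\[
 T_{\sqrt s\,w'}=T_w\,T_{w'}^{-\lfloor t\rfloor}\in\Delta,\qquad\langle v,\sqrt s\,w'\rangle=\sqrt s<1 .
\]
Lemma~\ref{shimizu} forces $s=0$.
\end{proof}

The normalizer and the discrete extensions can now be handled together.

\begin{corollary}\label{upper}
Suppose that $M\in\SU(n,n;\C)$ normalizes $\Gamma_n(\oh_\K)$ or lies in a discrete subgroup of $\SU(n,n;\C)$ containing $\Gamma_n(\oh_\K)$. Then $M\in\Delta_{n,\K}^*$.
\end{corollary}

\begin{proof}
For $v\in\Z^{2n}$ the transvection $MT_vM^{-1}$ lies in $\Gamma_n(\oh_\K)$, by assumption or by Lemma~\ref{transvection}. So the ring $M^{-1}\oh_\K^{2n\times2n}M$ contains $T_v-I=vv^{tr}J$. If $e_1,\ldots,e_{2n}$ is the standard basis and $z=e_1+\ldots+e_{2n}$, this ring also contains
\begin{equation}\label{eq:units}
 (T_{e_i}-I)(T_z-I)(T_{e_j}-I)=\pm e_ie_j^{tr}J,\qquad 1\leq i,j\leq 2n .
\end{equation}
Hence all the matrices $Me_ie_j^{tr}JM^{-1}=(Me_i)\overline{(Me_j)}^{tr}J$ have entries in $\oh_\K$. This means $\Ical(M)\overline{\Ical(M)}\subseteq\oh_\K$, and equality holds because $\overline M^{tr}JM=J$. Now apply Lemma~\ref{pfaffian}.
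\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
a) Let $M,M'\in\Delta_{n,\K}^*$. Lemma~\ref{pfaffian} and \eqref{eq:entries} give $\Ical(M^{-1})=\Ical(M)^{-1}$ and
\[
 \Ical(MM')\subseteq\Ical(M)\,\Ical(M')\subseteq\Ical(M)\,\Ical(M^{-1})\,\Ical(MM')=\Ical(MM') .
\]
So $\Ical(M^{-1})$ and $\Ical(MM')=\Ical(M)\Ical(M')$ lie in $\Lambda_\K[n]$. Moreover, a matrix $M\in\SU(n,n;\C)$ satisfies $\Ical(M)=\oh_\K$ if and only if $M\in\Gamma_n(\oh_\K)$. By Lemma~\ref{pfaffian}, $\Delta_{n,\K}^*$ is therefore a group, and
\begin{equation}\label{eq:hom}
 \Ical:\Delta_{n,\K}^*\to\Lambda_\K[n]
\end{equation}
is a homomorphism with kernel $\Gamma_n(\oh_\K)$.

\smallskip\noindent
b) We first show that \eqref{eq:hom} is surjective. Let $\Mcal=\Z\alpha+\Z\beta\in\Lambda_\K[n]$. Since $1\in\Mcal\cdot\Mcal^{n-1}$, we can write $1=\sum_{k=1}^n\lambda_k\alpha^{n-k}\beta^{k-1}$ with $\lambda_k\in\Mcal$. Put
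\[
 A=\begin{pmatrix}
 \lambda_1&\lambda_2&\cdots&\lambda_n\\
 -\beta&\alpha&&0\\
 &\ddots&\ddots&\\
 0&&-\beta&\alpha
 \end{pmatrix}\in\Mcal^{n\times n}.
\]
The cofactor of $\lambda_k$ is $\alpha^{n-k}\beta^{k-1}$, so $\det A=1$. By Cramer's rule the entries of $A^{-1}$ lie in $\Mcal^{n-1}=\overline{\Mcal}$. Hence
\begin{equation}\label{eq:rep}
 M=\begin{pmatrix}A&0\\0&(\overline A^{tr})^{-1}\end{pmatrix}\in\SU(n,n;\C)
\end{equation}
satisfies $\Ical(M)\subseteq\Mcal$. Equality follows from $1=\det A\in\Ical(M)\Mcal^{n-1}=\Ical(M)\Mcal^{-1}$, and $M\in\Delta_{n,\K}^*$ by Lemma~\ref{pfaffian}.

The map in b) is \eqref{eq:hom} followed by the second projection in \eqref{eq:split}. It is thus a well-defined surjective homomorphism. Its kernel consists of those $M\in\SU(n,n;\C)$ for which $\Ical(M)=\varepsilon\oh_\K$ with $\varepsilon^n\in\oh_\K^*$. For $d_\K\neq-3,-4$ we have $\oh_\K^*=\{\pm1\}$, so the last condition reads $\varepsilon^{2n}=1$. Then $\varepsilon I\in\SU(n,n;\C)$, and $\Ical(M)=\varepsilon\oh_\K$ is equivalent to $\varepsilon^{-1}M\in\Gamma_n(\oh_\K)$.

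\smallskip\noindent
c) By the above, $\Gamma_n(\oh_\K)$ is normal in $\Delta_{n,\K}^*$, and \eqref{eq:split} gives
\[
 \Delta_{n,\K}^*/\Gamma_n(\oh_\K)\cong\Lambda_\K[n]\cong\Ccal_n\times\Ccal\ell_\K[n].
\]
As a finite union of cosets of the closed discrete group $\Gamma_n(\oh_\K)$, the group $\Delta_{n,\K}^*$ is discrete. By Corollary~\ref{upper} it contains the normalizer of $\Gamma_n(\oh_\K)$ and every discrete extension.
\end{proof}

\begin{remark}
a) Every coset of $\Gamma_n(\oh_\K)$ in $\Delta_{n,\K}^*$ contains a matrix \eqref{eq:rep}. Thus the normal form of \cite{KRW}, Lemma~3, is here a consequence of the theorem, and the representatives are explicit.

\smallskip\noindent
b) A reader who is willing to quote that $\Gamma_n(\oh_\K)$ has finite covolume (cf.~\cite{Br}) may skip Lemma~\ref{shimizu} and prove Lemma~\ref{transvection} by a classical trace argument, in the spirit of Allan's use of orders~\cite{Al}. The index $[\Delta:\Gamma_n(\oh_\K)]$ is then finite. So each element of $\Delta$ has a positive power in $\Gamma_n(\oh_\K)$, and its trace is an algebraic integer. By \eqref{eq:units} the entries of $T_w$ are $\Z$-linear combinations of the traces of $T_wR$, $R\in\Gamma_n(\oh_\K)$, hence algebraic integers. They lie in $\K$ because $T_w^k=I+k(T_w-I)$ belongs to $\Gamma_n(\oh_\K)$ for some $k\geq1$.
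\end{remark}

\end{document}
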